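\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{interpretation}[theorem]{Interpretation}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
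\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\de}{de}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}

\title{Local orthogonality graphs from discrete observations:\\ identifiability and optimal recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what equidistant observations reveal about the local orthogonality graph, which encodes Granger causality and contemporaneous correlation in continuous time. For a fixed sampling distance $\Delta$, we characterise exactly the graphs that are compatible with the autocovariances of a sampled state space process. Sampling replaces the structural equation model of a graph by its convex hull, and no other restriction remains. In particular, the samples of any Gaussian invertible state space process can be generated by every graph in which some vertex is an ancestor of all others, so no test of continuous-time Granger non-causality has power above its level. We then show that smoothness restores the graph, and we find the optimal rates. For L\'evy-driven processes whose kernels have $s$ derivatives, observed up to time $T$, the weakest detectable directed edge has strength of order $T^{-2s/(4s+1)}+\Delta^s$, and the weakest detectable undirected edge has strength of order $T^{-1/2}+\Delta^{s+1/2}$. An explicit estimator attains both rates. It needs neither a bound on the state dimension nor a relation between $T$ and $\Delta$.
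\end{abstract}

\section{Introduction}

Many multivariate time series are samples of a system that evolves in continuous time. The standard linear description of such a system is a \textsl{state space model}
\begin{equation}\label{eq:ssm}
dX(t)=\mathbf AX(t)\,dt+\mathbf B\,dL(t),\qquad Y(t)=\mathbf CX(t).
\end{equation}
Here $L$ is a centred L\'evy process with finite variance and the eigenvalues of $\mathbf A$ have negative real parts. We call the stationary $\R^k$-valued output $Y$ a \textsl{state space process}. Following the discrete-time theory of \citet{Ei07}, \citet{FSa} introduced the \textsl{local orthogonality graph} of a stationary process. Its directed edges mark Granger causality over an infinitesimal horizon, and its undirected edges mark correlated innovations. \citet{FSb} expressed these edges through the coefficients of an invertible state space model. Markov properties of related graphs are studied by \citet{MH22} and \citet{BM26}.

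In applications the coefficients are unknown, and the data are the values $Y(i\Delta)$ with $0\le i\Delta\le T$. This paper answers two questions. Which features of the graph are determined by such data? And how strong must an edge be in order to be found?

It has been known since \citet{Si71} that sampling distorts one-sided relations and creates spurious Granger causality. The effect has been examined in econometrics \citep{Ma91,CR96,FF96} and in neuroscience \citep{So16,BS17}. The usual remedy is to fit a parametric continuous-time model \citep{RSS98,MC06}. Such a model is subject to aliasing \citep{Ph73,HS83}, which is commonly excluded by fixing the state dimension and confining the eigenvalues of $\mathbf A$ to the strip $|\operatorname{Im}z|<\pi/\Delta$ \citep{SS12}. These works show that distortion occurs, and how to avoid it within a given finite-dimensional model. To the best of our knowledge, neither the set of graphs compatible with a sampled process nor the best achievable accuracy without such a model has been determined.

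Our first main result, Theorem~\ref{thm:main}, describes the compatible graphs exactly. A graph is compatible with a sampled state space process if and only if the sampled spectral density takes its values in the relative interior of a convex cone. This cone is the convex hull of the covariance matrices of the linear structural equations on the graph, for a fixed noise covariance. The theorem covers all mixed graphs, including cyclic ones. If one vertex is an ancestor of all others, the cone contains every positive definite matrix. Hence the same samples are produced by the complete graph, by the chain $1\to2\to\dots\to k$ and by the reversed chain, however small $\Delta$ is. For graphs without undirected edges we also determine the classes of observationally equivalent graphs.

The processes constructed for Theorem~\ref{thm:main} transmit information at high frequencies, and a bound on the smoothness of their kernels limits this. Our second main result, Theorems~\ref{thm:upper} and~\ref{thm:lower}, gives the minimax separation rates for both types of edges under such a bound. Each rate is the sum of a statistical term and an aliasing term, and no length of the record can reduce the latter. The estimator filters the data, discards the first few autocovariances, extrapolates the remaining ones by polynomials and solves a Wiener--Hopf equation. In this way it removes spurious causality up to order $\Delta^s$. A discrete-time autoregression, in contrast, has spurious edges of order $\Delta$ even for an Ornstein--Uhlenbeck process.

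Several ingredients have precedents. Sums of positive semidefinite matrices with prescribed supports describe latent variable models in \citet{DY10} and \citet{Ke20}. \citet{Bo24} show that the conditional independences of a stationary diffusion at a single time are governed by common ancestors. Our impossibility statement for tests resembles that of \citet{SP20} for conditional independence, but it concerns linear Gaussian models and an infinite record. \citet{BaM16} estimate the kernels of Hawkes processes through a Wiener--Hopf equation, and \citet{Re02} derives minimax estimation rates for a scalar delay equation under continuous observation. The exponent $2s/(4s+1)$, the use of a quadratic statistic and the random sign prior come from nonparametric signal detection \citep{IS03}.

Section~\ref{sec:prelim} introduces the graph and the processes. Section~\ref{sec:ident} characterises the compatible graphs, and Section~\ref{sec:rates} presents the minimax rates and the estimator. All proofs are collected in Section~\ref{sec:proofs}.

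\subsection*{Notation}
Throughout, $V=\{1,\dots,k\}$ with $k\ge2$, and $r\in\N$ is fixed. We write $M_k(\R)$ and $M_k(\C)$ for the $k\times k$ matrices, $I$ for the identity, $e_a$ for the unit vectors and $B^{-*}$ for the conjugate transpose of $B^{-1}$. The Frobenius norm is $\|\cdot\|$, and $\|\cdot\|_p$ is the norm of $L^p$ or $\ell^p$. Convolution is denoted by $*$ and differentiation by $D$; for processes, $D$ is taken in mean square. The relative interior of a convex set $\cK$ is $\ri\cK$. In a mixed graph on $V$, two distinct vertices may be joined by any subset of the edges $a\to b$, $b\to a$ and $a-b$. The set $\de(u)$ consists of $u$ and all vertices that can be reached from $u$ along directed edges, and $u$ is an \textsl{ancestor} of each of them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local orthogonality graphs}
Let $Y$ be a centred stationary process whose components are exactly $r-1$ times differentiable. For $S\subseteq V$, let $\cL_S(t)$ be the closed linear span of $\{Y_v(u):v\in S,\ u\le t\}$, and let $P_{S,t}$ be the orthogonal projection onto it. Put
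\begin{align*}
\mu_b^S(t)&=\underset{\eps\downarrow0}{\mathrm{l.i.m.}}\ P_{S,t}\frac{D^{r-1}Y_b(t+\eps)-D^{r-1}Y_b(t)}{\eps},\\
\zeta_b(t,\eps)&=D^{r-1}Y_b(t+\eps)-P_{V,t}D^{r-1}Y_b(t+\eps).
\end{align*}
The following graph is that of \citet{FSa}. We also record the size of the quantities that define its edges.

\begin{definition}
For $a\ne b$, the \textsl{edge strengths} are
\[
d_{a\to b}=\big(\E|\mu_b^V(t)-\mu_b^{V\setminus\{a\}}(t)|^2\big)^{1/2},\qquad
d_{a-b}=\Big|\lim_{\eps\downarrow0}\eps^{-1}\E[\zeta_a(t,\eps)\zeta_b(t,\eps)]\Big|.
\]
The \textsl{local orthogonality graph} $\cG_Y$ consists of the edges of positive strength.
\end{definition}

Thus $d_{a\to b}$ measures the loss in predicting the drift of $D^{r-1}Y_b$ when the past of $Y_a$ is withheld. There is also a notion with a positive horizon: $Y_a$ is \textsl{Granger non-causal} for $Y_b$ if $P_{V,t}Y_b(t+\eps)=P_{V\setminus\{a\},t}Y_b(t+\eps)$ for $0\le\eps\le1$.

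\subsection{Regular processes and invertible state space processes}
Let $L$ be a centred $\R^k$-valued L\'evy process with $\Sigma=\E[L(1)L(1)^\top]>0$. Let $g,h:[0,\infty)\to M_k(\R)$ belong to $L^1\cap L^2$, and suppose that
\begin{equation}\label{eq:G}
G(z)=I+\int_0^\infty e^{-zt}g(t)\,dt\quad\text{satisfies}\quad G(z)^{-1}=I+\int_0^\infty e^{-zt}h(t)\,dt,\qquad\operatorname{Re}z\ge0.
\end{equation}
Define $dU(t)=dL(t)+\big(\int_{-\infty}^th(t-u)\,dL(u)\big)dt$. More precisely, for scalar, row or matrix valued $x\in L^2(\R)$,
\begin{equation}\label{eq:U}
\int x\,dU=\int\Big(x(u)+\int_0^\infty x(u+v)h(v)\,dv\Big)dL(u),
\end{equation}
where scalars are read as multiples of $I$. Finally, let $\eta(t)=t^{r-1}e^{-t}\mathbf 1_{\{t\ge0\}}/(r-1)!$.

\begin{definition}
The process $Y(t)=\int\eta(t-u)\,dU(u)$ is called a \textsl{regular process} (of order $r$). If $G$ is rational, it is called an \textsl{invertible state space (ISS) process}.
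\end{definition}

Formally, $Y$ solves the autoregression $G(D)(1+D)^rY=DL$. Its autocovariance function and spectral density are
\begin{equation}\label{eq:f}
\Gamma(t)=\E[Y(t)Y(0)^\top]=\frac1{2\pi}\int e^{i\lambda t}f(\lambda)\,d\lambda,\qquad
f(\lambda)=\frac{G(i\lambda)^{-1}\Sigma G(i\lambda)^{-*}}{(1+\lambda^2)^r}.
\end{equation}

\begin{remark}
The ICCSS$(p,q)$ processes of \citet{FSb} have a transfer function $Q(z)P(z)^{-1}$. Here $P$ is monic of degree $p$, $Q$ has degree $q<p$ and an invertible leading coefficient $C_q$, and all zeros of $\det P$ and $\det Q$ have negative real parts. Such a process is an ISS process with $r=p-q$, noise $C_qL$ and $G(z)=(1+z)^{-r}C_qP(z)Q(z)^{-1}$. Conversely, clearing denominators in $(1+z)^{-r}G(z)^{-1}$ brings every ISS process into this form. We do not require $P$ and $Q$ to be coprime, and we allow $q=0$.
\end{remark}

The zeros of $G$ and $\Sigma$ determine the graph, as they do for a discrete-time autoregression.

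\begin{proposition}\label{prop:edges}
Let $Y$ be regular and $a\neq b$.
\begin{itemize}
\item[(a)] We have $d_{a-b}=|\Sigma_{ab}|$ and $C^{-1}\|g_{ba}\|_2\le d_{a\to b}\le C\|g_{ba}\|_2$. The constant $C$ depends only on upper bounds for $\|g\|_1$, $\|h\|_1$, $\|\Sigma\|$ and $\|\Sigma^{-1}\|$.
\item[(b)] If $a$ is not an ancestor of $b$ in $\cG_Y$, then $Y_a$ is Granger non-causal for $Y_b$.
\end{itemize}
\end{proposition}

\section{Graphs compatible with a sampled process}\label{sec:ident}

In this section $\Delta>0$ is fixed and arbitrary. The sampled sequence $(Y(n\Delta))_{n\in\Z}$ has the spectral density
\begin{equation}\label{eq:fold}
\varphi(\omega)=\sum_{n\in\Z}\Gamma(n\Delta)e^{-in\omega}=\frac1\Delta\sum_{n\in\Z}f\Big(\frac{\omega+2\pi n}{\Delta}\Big).
\end{equation}

\begin{definition}
Let $\cG$ be a mixed graph. Let $\cB(\cG)$ be the set of invertible $B\in M_k(\C)$ with $B_{ba}=0$ whenever $a\ne b$ and $a\to b\notin\cG$. Let $\cS(\cG)$ be the set of positive definite $\Sigma\in M_k(\R)$ such that, for $a\ne b$, $\Sigma_{ab}\ne0$ if and only if $a-b\in\cG$. For $\Sigma>0$, define the convex cone
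\[
\cK(\cG,\Sigma)=\operatorname{conv}\{B^{-1}\Sigma B^{-*}:B\in\cB(\cG)\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $Y$ be any state space process \eqref{eq:ssm} with sampled spectral density $\varphi$, and let $\cG$ be any mixed graph on $V$. Then the following statements are equivalent.
\begin{itemize}
\item[(a)] Some Gaussian ISS process has sampled spectral density $\varphi$ and local orthogonality graph $\cG$.
\item[(b)] Some regular process has sampled spectral density $\varphi$ and local orthogonality graph $\cG$.
\item[(c)] There is a $\Sigma\in\cS(\cG)$ such that $\varphi(\omega)\in\ri\cK(\cG,\Sigma)$ for all $\omega$.
\end{itemize}
\end{theorem}

In this case we call $\cG$ \textsl{compatible} with $\varphi$. If $Y$ is Gaussian, the samples of the process in (a) have exactly the law of the samples of $Y$.

\begin{interpretation}
The matrix $B^{-1}\Sigma B^{-*}$ is the covariance of the solution $Z$ of the structural equations $BZ=\epsilon$, where $\epsilon$ has covariance $\Sigma$. By \eqref{eq:f}, each $f(\lambda)$ is of this form, and \eqref{eq:fold} adds up such matrices. This explains why (c) is necessary. The substance of the theorem is the converse. The function $G$ has to be rational, causal and causally invertible, which ties its values at different frequencies together. None of these ties restricts the sampled process.
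\end{interpretation}

In two important cases the criterion is explicit. We call $\cG$ \textsl{rooted} if $\de(u)=V$ for some vertex $u$.

\begin{corollary}\label{cor:root}
\mbox{}
\begin{itemize}
\item[(a)] Every rooted mixed graph is compatible with the sampled spectral density of every ISS process.
\item[(b)] Let $a\ne b$, and consider a test based on the entire sequence $(Y(n\Delta))_{n\in\Z}$. Suppose that it rejects with probability at most $\alpha$ for every Gaussian ISS process for which $a\to b\notin\cG_Y$ and $Y_a$ is Granger non-causal for $Y_b$. Then it rejects with probability at most $\alpha$ for every Gaussian ISS process. The same holds for the null hypothesis $a-b\notin\cG_Y$.
\end{itemize}
\end{corollary}

Let $\mathcal D(\cG)$ denote the family of those sets $\de(u)$ that are maximal under inclusion.

\begin{corollary}\label{cor:directed}
Let $\cG$ and $\cG'$ have no undirected edges.
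\begin{itemize}
\item[(a)] $\cG$ is compatible with $\varphi$ if and only if, for each $\omega$, we can write $\varphi(\omega)=\sum_{S\in\mathcal D(\cG)}M_S$, where $M_S$ is positive definite on $S\times S$ and zero elsewhere.
\item[(b)] $\cG$ and $\cG'$ are compatible with the same sampled spectral densities if and only if $\mathcal D(\cG)=\mathcal D(\cG')$.
\end{itemize}
\end{corollary}

\begin{example}
\mbox{}
\begin{itemize}
\item[(a)] The 64 directed graphs on three vertices fall into eight classes. The empty graph forms one class, and so does each of the three graphs $a\to c\leftarrow b$. Three classes consist of the graphs with exactly one isolated vertex. The remaining 51 graphs are rooted and form a single class.
\item[(b)] A graph can impose inequalities as well as zeros. Suppose that each of the vertices $1,2,3$ points to a different pair from $\{4,5,6\}$. Then Corollary~\ref{cor:directed}(a) gives
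$2(|\varphi_{45}|+|\varphi_{46}|+|\varphi_{56}|)<\varphi_{44}+\varphi_{55}+\varphi_{66}$.
\end{itemize}
\end{example}

\begin{remark}
Theorem~\ref{thm:main} concerns second-order information on a lattice, and it allows any state dimension. It does not contradict identifiability results that use bounds on the eigenvalues \citep{SS12}, higher cumulants \citep{RH26} or random sampling times \citep{BFS26}.
\end{remark}

\section{Optimal recovery of the local orthogonality graph}\label{sec:rates}

By Corollary~\ref{cor:root}, inference on the graph requires a restriction on the model. We restrict the smoothness and the memory of the kernels.

\subsection{Minimax rates}
Fix $s\in\N$, $\delta>0$ and $R\ge13$. For functions on $(0,\infty)$, define the weighted Sobolev norm
\[
\|x\|_{(s)}=\sum_{j=0}^s\|e^{\delta\,\cdot}D^jx\|_2.
\]
No boundary condition is imposed at zero.

\begin{definition}
The class $\cP=\cP(s,\delta,R)$ consists of the regular processes with
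\[
\|g\|_{(s)}\le R,\qquad\|h\|_{(s)}\le R,\qquad\Sigma\ge R^{-1}I,\qquad\max_{v\in V}\E L_v(1)^4\le R.
\]
\end{definition}

For every $s$, each ISS process with finite fourth moments lies in $\cP(s,\delta,R)$ for suitable $\delta$ and $R$. The bound $R\ge13$ only ensures that $\cP$ contains the noises used for the lower bounds. We observe $Y(i\Delta)$ for $0\le i\Delta\le T$ and put
\[
\rho_1=T^{-2s/(4s+1)}+\Delta^s,\qquad\rho_2=T^{-1/2}+\Delta^{s+1/2}.
\]
In the next two theorems, the constants depend only on $k,r,s,\delta,R$ and $\alpha$.

\begin{theorem}\label{thm:upper}
Let $\alpha\in(0,1)$. There are $K,T_0,\Delta_0>0$ such that, for all $T\ge T_0$, $0<\Delta\le\Delta_0$ and $Y\in\cP$, the estimator $\wh\cG$ of Section~\ref{sec:est} has both of the following properties with probability at least $1-\alpha$.
\begin{itemize}
\item[(a)] Every edge of $\wh\cG$ is an edge of $\cG_Y$.
\item[(b)] $\wh\cG$ contains every edge $a\to b$ with $d_{a\to b}\ge K\rho_1$ and every edge $a-b$ with $d_{a-b}\ge K\rho_2$.
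\end{itemize}
\end{theorem}

Neither rate can be improved, even for a single prescribed edge.

\begin{theorem}\label{thm:lower}
Let $\alpha\in(0,1)$ and $a\ne b$. There are $c,T_0>0$ such that, for all $T\ge T_0$ and $0<\Delta\le1$, every test $\Psi$ based on the observations satisfies
\begin{align*}
\sup_{Y\in\cP:\ d_{a\to b}=0}\E\Psi+\sup_{Y\in\cP:\ d_{a\to b}\ge c\rho_1}\E(1-\Psi)&\ge1-\alpha,\\
\sup_{Y\in\cP:\ d_{a-b}=0}\E\Psi+\sup_{Y\in\cP:\ d_{a-b}\ge c\rho_2}\E(1-\Psi)&\ge1-\alpha.
\end{align*}
This remains true if the suprema are restricted to ISS processes.
\end{theorem}

\begin{remark}
\mbox{}
\begin{itemize}
\item[(a)] The aliasing terms come from exact non-identifiability. The proof exhibits Gaussian processes in $\cP$ with $d_{a\to b}\asymp\Delta^s$, or with $d_{a-b}\asymp\Delta^{s+1/2}$, whose samples have the same law as those of a process with the empty graph.
\item[(b)] For directed edges, sampling faster than $\Delta\asymp T^{-2/(4s+1)}$ does not improve the rate. If the number $n=T/\Delta$ of observations is fixed, the optimal spacing is $\Delta\asymp n^{-2/(4s+3)}$, and the resulting rate is $n^{-2s/(4s+3)}$.
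\item[(c)] Consider the Ornstein--Uhlenbeck process with drift matrix $-I+e_2e_1^\top+e_3e_2^\top$, whose directed edges are $1\to2\to3$. In the sampled autoregression, the coefficient of $Y_1$ in the equation for $Y_3$ is $e^{-\Delta}\Delta^2/2$. Per unit of time this is a spurious effect of order $\Delta$, although all kernels are analytic.
\end{itemize}
\end{remark}

\subsection{Construction of the estimator}\label{sec:est}
By \eqref{eq:U}, the covariance of $dU$ consists of the point mass $\Sigma$ at lag zero and the density
\begin{equation}\label{eq:kappa}
\kappa(t)=h(t)\Sigma+\int_0^\infty h(t+u)\Sigma h(u)^\top du,\qquad\kappa(-t)=\kappa(t)^\top,\qquad t>0.
\end{equation}
We regard $\kappa$ and its estimators as functions on $(0,\infty)$, extended to negative arguments by transposition. The covariance of $dU$ has Fourier transform $G^{-1}\Sigma G^{-*}$. Multiplication by $G$ from the left gives $\Sigma G^{-*}$, which is the transform of a measure on $(-\infty,0]$. Hence $g$ solves the Wiener--Hopf equation
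\begin{equation}\label{eq:WH}
\cT_{\Sigma,\kappa}\,g=-\kappa,\qquad\text{where}\quad(\cT_{\Sigma,\kappa}\,x)(t)=x(t)\Sigma+\int_0^\infty x(u)\kappa(t-u)\,du,\quad t>0.
\end{equation}
The operator acts on $L^2((0,\infty);M_k(\R))$. We estimate $\Sigma$ and $\kappa$ and then solve \eqref{eq:WH}. If $\Delta<1/T$, we first thin the data to a spacing in $[1/T,2/T]$. This changes $\rho_1$ and $\rho_2$ by bounded factors, so we assume $1/T\le\Delta\le1$.

\medskip\noindent\textsl{Step 1: Filtering.} Let $\beta$ be the $r$-fold convolution of $\Delta^{-1}e^{-t}\mathbf 1_{[0,\Delta]}(t)$. A comparison of Laplace transforms shows that
\[
y_i:=\Delta^{-r}\sum_{l=0}^r\binom rl(-e^{-\Delta})^l\,Y((i-l)\Delta)=\int\beta(i\Delta-u)\,dU(u).
\]
Let $\psi(t)=\int\beta(t+u)\beta(u)\,du$. This function is even and vanishes for $|t|\ge r\Delta$, and
\begin{equation}\label{eq:cj}
c_j:=\E[y_{i+j}y_i^\top]=\psi(j\Delta)\Sigma+(\psi*\kappa)(j\Delta).
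\end{equation}
The lags $j\ge r$ are affected neither by $\Sigma$ nor by the jump of $\kappa$ at zero. Let $\wh c_j^{\,(1)}$ and $\wh c_j^{\,(2)}$ be the averages of $y_{i+j}y_i^\top$ over $T/6<i\Delta\le T/3$ and over $2T/3<i\Delta\le5T/6$, respectively.

\medskip\noindent\textsl{Step 2: Polynomial fits.} Put $m_0=2r+s$. A \textsl{cell} is an interval $A=[p\Delta,(p+m)\Delta]$ with integers $p\ge0$ and $m\ge m_0$. For a sequence $x=(x_j)$ of matrices, let $\Pi_Ax$ be the matrix polynomial $\pi$ of degree less than $s$ that minimises
\[
\sum_{j=p+r}^{p+m-r}\|x_j-(\psi*\pi)(j\Delta)\|^2.
\]
Define the bandwidth $\tau=\max(T^{-2/(4s+1)},\Delta)$ and the knots
\[
t_0=0,\qquad t_{i+1}=t_i+\Delta\lceil m_0\tau e^{\delta t_i/s}/\Delta\rceil.
\]
Stop at the first index $J$ with $\tau e^{\delta t_J/s}>1$. For $l=1,2$, let $\wh\kappa^{(l)}$ equal $\Pi_A\wh c^{\,(l)}$ on each cell $A=[t_i,t_{i+1}]$, $i<J$, and zero beyond $t_J$. With $\pi^{(l)}=\Pi_{[0,m_0\Delta]}\wh c^{\,(l)}$, put
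\[
\wh\Sigma^{(l)}=\frac1{\psi(0)}\Big(\wh c_0^{\,(l)}-\int_0^{r\Delta}\big(\pi^{(l)}(u)+\pi^{(l)}(u)^\top\big)\psi(u)\,du\Big).
\]

\medskip\noindent\textsl{Step 3: Thresholding.} Let $\wh g^{(l)}$ solve \eqref{eq:WH} with $(\wh\Sigma^{(l)},\wh\kappa^{(l)})$ in place of $(\Sigma,\kappa)$. If the operator is not invertible, set $\wh g^{(l)}=0$. Put
\[
\wh\gamma_{ba}=\max\big(0,\langle\wh g^{(1)}_{ba},\wh g^{(2)}_{ba}\rangle_{L^2}\big)^{1/2}.
\]

\begin{proposition}\label{prop:est}
For $\alpha\in(0,1)$ there are $K_0,T_0,\Delta_0>0$ such that, for $T\ge T_0$, $0<\Delta\le\Delta_0$ and $Y\in\cP$, with probability at least $1-\alpha$,
\[
\big|\wh\gamma_{ba}-\|g_{ba}\|_2\big|\le K_0\rho_1\quad\text{and}\quad|\wh\Sigma^{(1)}_{ab}-\Sigma_{ab}|\le K_0\rho_2\qquad\text{for all }a\ne b.
\]
\end{proposition}

The graph $\wh\cG$ contains $a\to b$ if $\wh\gamma_{ba}>K_0\rho_1$, and it contains $a-b$ if $|\wh\Sigma^{(1)}_{ab}|>K_0\rho_2$. Theorem~\ref{thm:upper} then follows at once from Propositions~\ref{prop:edges} and~\ref{prop:est}.

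\begin{remark}
The thresholds $\sqrt{\rho_1}$ and $\sqrt{\rho_2}$ do not involve $R$. By Proposition~\ref{prop:est}, they give $\mathbb P(\wh\cG=\cG_Y)\to1$ for every $Y\in\bigcup_R\cP(s,\delta,R)$ whenever $T\to\infty$ and $\Delta\to0$, at any relative speed.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:prelim}}

\begin{proof}[Proof of Proposition~\ref{prop:edges}]
(a) The map $x\mapsto x+\int_0^\infty x(\cdot+v)h(v)\,dv$ in \eqref{eq:U} is bounded on $L^2(\R)$ and preserves $L^2(-\infty,t]$. By \eqref{eq:G}, its inverse is the same map with $g$ in place of $h$. Hence, for row valued $x$,
\begin{equation}\label{eq:iso}
C^{-1}\|x\|_2\le\Big(\E\Big|\int x\,dU\Big|^2\Big)^{1/2}\le C\|x\|_2.
\end{equation}
The functions $\eta(t'-\cdot)$, $t'\le t$, span a dense subspace of $L^2(-\infty,t]$. Indeed, $(1+D)^r\eta$ is the Dirac measure $\delta_0$, so $\eta*x=0$ on $(-\infty,t]$ implies $x=0$ there. Therefore
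\begin{equation}\label{eq:past}
\cL_S(t)=\Big\{\int_{-\infty}^tx\,dU:\ x\in L^2,\ x_v=0\text{ for }v\notin S\Big\}.
\end{equation}
For $j<r$ we have $D^jY(t)=\int D^j\eta(t-u)\,dU(u)$. From $(1+D)^r\eta=\delta_0$ and the inverse of \eqref{eq:U} we obtain
\[
D^{r-1}Y(t+\eps)-D^{r-1}Y(t)=L(t+\eps)-L(t)+\int_t^{t+\eps}\mu(u)\,du,
\]
where
\[
\mu(t)=-\sum_{j<r}\binom rjD^jY(t)-\int_{-\infty}^tg(t-u)\,dU(u).
\]
The process $\mu$ is mean-square continuous with components in $\cL_V(t)$, and the increment of $L$ is orthogonal to $\cL_V(t)$. Thus no component has an $r$-th derivative, $\mu_b^S(t)=P_{S,t}\mu_b(t)$, and $d_{a-b}=|\Sigma_{ab}|$. Moreover, $d_{a\to b}$ is the distance from $\mu_b(t)$ to $\cL_{V\setminus\{a\}}(t)$. The integrand of $dU_a$ in $\mu_b(t)$ is $-g_{ba}(t-\cdot)$, so \eqref{eq:iso} and \eqref{eq:past} give the claim.

(b) Let $S$ be the set of ancestors of $b$. The rows of $G$ indexed by $S$ vanish outside the columns indexed by $S$, and hence so do those of $G^{-1}$. Thus $Y_b$ is a causal moving average of $L_S$, and the increments of $L_S$ up to time $t$ span $\cL_S(t)$. It follows that $P_{V,t}Y_b(t+\eps)\in\cL_S(t)\subseteq\cL_{V\setminus\{a\}}(t)$.
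\end{proof}

\subsection{Proofs of Section~\ref{sec:ident}}

We use three facts on convex cones in finite dimensions \citep[Sections 6 and 11]{Ro70}. A cone and its closure have the same relative interior. The relative interior of a sum is the sum of the relative interiors. A point of the closure lies in the relative interior if and only if every linear functional that is nonnegative on the cone and zero at the point vanishes on the cone. Let $\HH_+(S)$ be the cone of positive semidefinite matrices in $M_k(\C)$ that vanish outside $S\times S$.

\begin{lemma}\label{lem:cone}
The closure of $\cK(\cG,I)$ is $\sum_{S\in\mathcal D(\cG)}\HH_+(S)$. For every $\Sigma>0$, we have $\cK(\cG,I)\subseteq\cK(\cG,\Sigma)$ and $I\in\ri\cK(\cG,\Sigma)$.
\end{lemma}

\begin{proof}
For $B\in\cB(\cG)$, the inverse is a polynomial in $B$, so its $u$-th column is supported on $\de(u)$. Hence $B^{-1}B^{-*}$ lies in the stated sum. The sum is closed, because the trace bounds each summand.

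Conversely, let $x\in\C^k$ have support exactly $\de(u)$. Choose a directed tree in $\cG$ that has root $u$ and spans $\de(u)$, and let $p(v)$ be the parent of $v$ in it. For $t>0$, define $B$ by its rows. Row $u$ is $e_u^\top/x_u$, row $v\in\de(u)\setminus\{u\}$ is $t(e_v^\top-x_ve_{p(v)}^\top/x_{p(v)})$, and every other row $v$ is $te_v^\top$. Then $B\in\cB(\cG)$ and $B^{-1}e_u=x$, and the other columns of $B^{-1}$ are $O(1/t)$. Thus $B^{-1}B^{-*}\to xx^*$ as $t\to\infty$. This proves the first claim, and it shows that $I\in\ri\cK(\cG,I)$.

Averaging over the diagonal matrices $F$ with entries $\pm1$ gives
\[
2^{-k}\sum_F(FB)^{-1}\Sigma(FB)^{-*}=B^{-1}\operatorname{diag}(\Sigma_{11},\dots,\Sigma_{kk})B^{-*}.
\]
As $B$ varies, the right-hand side runs through the generators of $\cK(\cG,I)$. Hence $\cK(\cG,I)\subseteq\cK(\cG,\Sigma)$. Let $\ell$ be linear and nonnegative on $\cK(\cG,\Sigma)$ with $\ell(I)=0$. Then $\ell$ vanishes on $\cK(\cG,I)$, and therefore on every term on the left-hand side. So it vanishes on $\cK(\cG,\Sigma)$.
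\end{proof}

The next lemma shows that causality does not restrict the values of $G$ at widely separated frequencies.

\begin{lemma}\label{lem:interp}
Let $B_1,\dots,B_J\in\cB(\cG)$ and $\eps>0$. There are integers $x_1,\dots,x_J$ and a real rational matrix function $G$ such that
\begin{itemize}
\item[(i)] $G(\infty)=I$, and neither $G$ nor $G^{-1}$ has a pole in $\operatorname{Re}z\ge0$;
\item[(ii)] for $a\ne b$, $G_{ba}\not\equiv0$ if and only if $a\to b\in\cG$;
\item[(iii)] $\|G(ix_j)-B_j\|<\eps$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
The polynomial $\zeta\mapsto\det(I+\zeta(B_j-I))$ does not vanish at $0$ or $1$. Choose a Jordan domain that has $0$ and $1$ on its boundary and whose closure contains no zero of this polynomial. By the theorems of Riemann and Carath\'eodory, there is a conformal map of the unit disc onto this domain that is continuous up to the boundary and sends $-1$ to $0$ and $1$ to $1$. Approximate it uniformly by a polynomial with the same values at $\pm1$, and substitute $(1-z)/(1+z)$. We obtain a rational function $p_j$ whose only pole is $-1$, with $p_j(0)=1$ and $p_j(\infty)=0$. Put
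\[
E_j(z)=p_j(z)(B_j-I),\qquad E_{-j}(z)=\overline{E_j(\bar z)}.
\]
If the approximation is close enough, each $I+E_{\pm j}(z)$ has a bounded inverse on $\operatorname{Re}z\ge0$.

For a large integer $x$, consider the real rational function
\[
G(z)=I+\sum_{0<|j|\le J}E_j(z-ijx).
\]
For each $z$, all summands but at most one have $|z-ijx|\ge x/2$, and these are uniformly $O(1/x)$. Hence (i) holds for large $x$, and so does (iii) with $x_j=jx$. The entries that belong to absent edges vanish. Finally, add a small multiple of $1/(1+z)$ to each entry that belongs to an edge and vanishes identically.
\end{proof}

We now study the folding operation $\per w(\omega)=\sum_{n\in\Z}w(\omega+2\pi n)$. Let $q$ be a complex polynomial of degree $d\ge1$ without zeros in the closed unit disc, and let $\varrho_q$ be the entire extension of $\lambda\mapsto|q(e^{-i\lambda})|^2$. Let $\cR_q$ be the finite-dimensional real space of functions $p/\varrho_q$, where $p$ is a real trigonometric polynomial of degree less than $d$. For $\nu\in\N$, let $\cW_{q,\nu}$ be the set of rational functions $w$ such that
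\[
w\ge0\text{ on }\R,\qquad w\varrho_q\text{ is entire},\qquad w(\lambda)=O(|\lambda|^{-2\nu}).
\]
This is a convex cone, and it is invariant under shifts by multiples of $2\pi$.

\begin{lemma}\label{lem:fold}
\mbox{}
\begin{itemize}
\item[(a)] If $w$ is rational, real on $\R$ and $O(|\lambda|^{-2})$, and if $w\varrho_q$ is entire, then $\per w\in\cR_q$.
\item[(b)] The union $\cR$ of all $\cR_q$ is a uniformly dense linear subspace of the real continuous $2\pi$-periodic functions.
\item[(c)] Every strictly positive $c\in\cR_q$ is a uniform limit of functions $\per w$ with $w\in\cW_{q,\nu}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The series defines a periodic meromorphic function that tends to zero uniformly as $|\operatorname{Im}\lambda|\to\infty$. Thus $\varrho_q\per w$ is entire, periodic and $o(e^{d|\operatorname{Im}\lambda|})$. Shifting the contour shows that its Fourier coefficients vanish at all indices of modulus at least $d$.

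(b) The union is linear because $\cR_q\subseteq\cR_{qq'}$. It is dense because it contains the Poisson kernels $(1-|a|^2)/|1-ae^{-i\omega}|^2$ for $0<|a|<1$.

(c) By the Fej\'er--Riesz theorem, $c(\omega)=|q_1(e^{-i\omega})/q(e^{-i\omega})|^2$ for a polynomial $q_1$ of degree less than $d$. Write the distinct zeros of $q$ as $e^{-\alpha_j}$, so that $\operatorname{Re}\alpha_j<0$. Let $A$ have one Jordan block for each $\alpha_j$, of size equal to the multiplicity of the zero. By partial fractions, there are $u,v\in\C^d$ with
\[
q_1(\zeta)/q(\zeta)=\sum_{n\ge0}u^\top e^{An}v\,\zeta^n.
\]
Let $p$ be a $\C^d$-valued trigonometric polynomial of period one that is divisible by $(1-e^{2\pi it})^\nu$. Put
\[
x(t)=u^\top e^{At}p(t)\mathbf 1_{\{t\ge0\}},\qquad X(\lambda)=\int e^{-i\lambda t}x(t)\,dt.
\]
Then $X$ is a finite sum of terms $u^\top(i\lambda-2\pi il-A)^{-1}v_l$ with $l\in\Z$. Hence $X$ is rational and $X(\lambda)q(e^{-i\lambda})$ is entire. Since $x$ vanishes to order $\nu$ at zero, $X(\lambda)=O(|\lambda|^{-\nu})$. Thus $w=|X|^2$ belongs to $\cW_{q,\nu}$.

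The numbers $X(\omega+2\pi n)$ are the Fourier coefficients of $t\mapsto\sum_jx(t+j)e^{-i\omega(t+j)}$ on $[0,1]$. Parseval's identity therefore gives
\[
\per w(\omega)=\int_0^1\Big|\sum_{j\ge0}e^{-ij\omega}u^\top e^{Aj}e^{At}p(t)\Big|^2dt.
\]
The right-hand side is continuous in $p\in L^2[0,1]$, uniformly in $\omega$, and it equals $c(\omega)$ for $p(t)=e^{-At}v$. The admissible $p$ are dense in $L^2[0,1]$, because $(1-e^{2\pi it})^\nu$ is bounded and almost everywhere nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b). Suppose that (b) holds for a process with parameters $G$ and $\Sigma_0$. By Proposition~\ref{prop:edges}, $G(i\lambda)\in\cB(\cG)$ for all $\lambda$, and $\Sigma=\Sigma_0-\eps I\in\cS(\cG)$ for small $\eps>0$. Fix $\omega$ and put $G_n=G(i(\omega+2\pi n)/\Delta)$. By \eqref{eq:f} and \eqref{eq:fold}, $\varphi(\omega)$ is a series with strictly positive coefficients in the matrices $G_n^{-1}\Sigma G_n^{-*}$ and $G_n^{-1}G_n^{-*}$. All of them lie in $\cK(\cG,\Sigma)$ by Lemma~\ref{lem:cone}. Let $\ell$ be linear and nonnegative on this cone with $\ell(\varphi(\omega))=0$. Then $\ell(G_n^{-1}G_n^{-*})=0$ for all $n$. By the Riemann--Lebesgue lemma $G_n\to I$, so $\ell(I)=0$. By Lemma~\ref{lem:cone}, $\ell$ vanishes on the cone. This proves (c).

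It remains to show that (c) implies (a). We first choose the causal structure, and then a scalar spectral weight, in which the problem is linear. Let $\HH$ be the real span of $\cK(\cG,\Sigma)$. Interiors of sets of matrices are taken in $\HH$.

\medskip\noindent\textsl{Step 1: The causal structure.}
Each $\varphi(\omega)$ is interior to a simplex with vertices in $\cK(\cG,\Sigma)$. By compactness, there are $B_1,\dots,B_J\in\cB(\cG)$ such that the whole range of $\varphi$ is interior to the convex hull of the matrices $B_j^{-1}\Sigma B_j^{-*}$. This property persists under small changes of the $B_j$ within $\cB(\cG)$. We may therefore assume that $B_j=G(ix_j)$, with $G$ and the integers $x_j$ from Lemma~\ref{lem:interp}.

Write $G^{-1}=N/\chi$, where $\chi$ is a real polynomial of degree $m$ without zeros in $\operatorname{Re}z\ge0$ and $N$ is a real matrix polynomial of degree $m$. Then
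\[
M(x)=N(ix)\Sigma N(ix)^*,\qquad x\in\R,
\]
is an $\HH$-valued polynomial of degree $2m$ with $M(-x)=\overline{M(x)}$. The matrices $M(x_j)$ span $\HH$, and each $\varphi(\omega)$ is a combination of them with strictly positive coefficients.

\medskip\noindent\textsl{Step 2: Rational coefficients.}
Fix a linear right inverse of the map $\R^J\to\HH$, $(c_j)\mapsto\sum_jc_jM(x_j)$. With its help, the positive coefficients can be chosen continuously near each $\omega$. A partition of unity then gives continuous periodic functions $c_j>0$ with
\begin{equation}\label{eq:decomp}
\varphi(\omega)=\sum_{j=1}^Jc_j(\omega)M(x_j).
\end{equation}
The spectral density of $Y$ is rational, has no real poles and is $O(|\lambda|^{-2})$. The poles of each of its real coordinates come in conjugate pairs, so after rescaling by $\Delta$ they are cancelled by $\varrho_q$ for a suitable $q$. By \eqref{eq:fold} and Lemma~\ref{lem:fold}(a), the coordinates of $\varphi$ lie in $\cR$. Approximate the $c_j$ by elements of $\cR$, and add the right inverse of the resulting error in \eqref{eq:decomp}. This shows that \eqref{eq:decomp} holds with strictly positive $c_j$ from a single space $\cR_q$.

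\medskip\noindent\textsl{Step 3: The scalar weight.}
Let $\mathcal F$ be the finite-dimensional space of $\HH$-valued functions with coordinates in $\cR_q$, and let $\cW=\cW_{q,m+r}$. For $\Omega\in2\pi\N$ define
\[
\cA_\Omega w=\per\big(w\,M(\cdot/\Omega)\big).
\]
By Lemma~\ref{lem:fold}(a), $\cA_\Omega\cW$ is a convex cone in $\mathcal F$. For $w\in\cW$, the shifted function $w(\cdot-\Omega x_j)$ lies in $\cW$. Expanding the polynomial $M$ at $x_j$ gives
\begin{equation}\label{eq:limit}
\cA_\Omega[w(\cdot-\Omega x_j)]=\per\big(w\,M(x_j+\cdot/\Omega)\big)\longrightarrow(\per w)\,M(x_j)\qquad\text{as }\Omega\to\infty.
\end{equation}

The map $(c_j)\mapsto\sum_jc_jM(x_j)$ from $\cR_q^J$ to $\mathcal F$ is onto, and hence open. So $\varphi$ is interior to a simplex in $\mathcal F$ whose vertices all have the form \eqref{eq:decomp} with strictly positive coefficients in $\cR_q$. Approximate these finitely many coefficients by Lemma~\ref{lem:fold}(c), and then apply \eqref{eq:limit}. For one sufficiently large $\Omega$, we find points of $\cA_\Omega\cW$ so close to the vertices that $\varphi$ is still interior to their convex hull. Thus $\varphi$ is an interior point of $\cA_\Omega\cW$ in $\mathcal F$.

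Let $e^{-\alpha_1}$ be a zero of $q$. The function $w_0(\lambda)=\prod_{n=1}^{m+r}|i\lambda-\alpha_1-2\pi in|^{-2}$ belongs to $\cW$, and $\varphi-\eps\cA_\Omega w_0\in\cA_\Omega\cW$ for small $\eps>0$. Hence $\varphi=\cA_\Omega w$ for some $w\in\cW$ with $w\ge\eps w_0$. Since $\varphi(-\omega)=\overline{\varphi(\omega)}$ and $M(-x)=\overline{M(x)}$, the function $w(-\cdot)$ solves the same equation. Averaging the two, we obtain an even rational solution $w>0$ of exact order $|\lambda|^{-2m-2r}$ at infinity.

\medskip\noindent\textsl{Step 4: The process.}
The function $\tilde f(\lambda)=\Delta w(\Delta\lambda)M(\Delta\lambda/\Omega)$ folds to $\varphi$ under \eqref{eq:fold}. The scalar function
\[
(1+\lambda^2)^r\,\Delta w(\Delta\lambda)\,|\chi(i\Delta\lambda/\Omega)|^2
\]
is even, rational and positive, and it has a positive finite limit at infinity. It therefore equals $\sigma^2|u(i\lambda)|^2$, where $\sigma>0$ and $u$ is real rational with $u(\infty)=1$ and without zeros or poles in $\operatorname{Re}z\ge0$. Put $\tilde G(z)=G(\Delta z/\Omega)/u(z)$ and $\tilde\Sigma=\sigma^2\Sigma$. With a Brownian motion as noise, these define an ISS process whose spectral density \eqref{eq:f} is $\tilde f$. Its graph is $\cG$ by Proposition~\ref{prop:edges}.
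\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:root}]
(a) If $\cG$ is rooted, Lemma~\ref{lem:cone} shows that the closure of $\cK(\cG,\Sigma)$ is $\HH_+(V)$ for every $\Sigma$ in the nonempty set $\cS(\cG)$. The sampled spectral density of an ISS process is positive definite, so condition (c) of Theorem~\ref{thm:main} holds.

(b) Apply (a) to a directed chain through all vertices that starts at $b$. By Proposition~\ref{prop:edges}, the resulting process satisfies both null hypotheses. Its samples have the same law as those of the given Gaussian process.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:directed}]
For diagonal $\Sigma$ we have $\cK(\cG,\Sigma)=\cK(\cG,I)$. Part (a) and the sufficiency in (b) now follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:cone}.

Suppose that $\mathcal D(\cG)\ne\mathcal D(\cG')$. After exchanging the graphs if necessary, some $S\in\mathcal D(\cG)$ is contained in no member of $\mathcal D(\cG')$. Let $x$ be the indicator vector of $S$. In a decomposition of $xx^\top$ into positive semidefinite matrices, every summand is a multiple of $xx^\top$. Hence $xx^\top$ is not in the closure of $\cK(\cG',I)$, and neither is $\Sigma_\eps=xx^\top+\eps I$ for small $\eps>0$. On the other hand, $\Sigma_\eps\in\ri\cK(\cG,I)$. The sampled spectral density of $dY=-Y\,dt+dL$ with noise covariance $\Sigma_\eps$ is a positive scalar function times $\Sigma_\eps$. So $\cG$ is compatible with it and $\cG'$ is not.
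\end{proof}

\subsection{Proofs of Section~\ref{sec:rates}: upper bound}

From now on, $C$ denotes constants that depend only on $k,r,s,\delta$ and $R$. For $Y\in\cP$, Sobolev's inequality gives $\|h(t)\|\le Ce^{-\delta t}$, and \eqref{eq:kappa} gives $\|\kappa\|_{(s)}\le C$. Since $\Delta\le1$, we have $0\le\beta\le1/\Delta$ and $e^{-r}\le\int\beta\le1$. Consequently,
\begin{equation}\label{eq:psi}
0\le\psi\le1/\Delta,\qquad e^{-2r}\le\int\psi\le1,\qquad\psi(0)\ge1/(C\Delta).
\end{equation}

\begin{lemma}\label{lem:fit}
For every cell $A=[p\Delta,(p+m)\Delta]$, the map $\Pi_A$ is well defined and linear. With $c=(c_j)$ from \eqref{eq:cj},
\[
\|\Pi_Ax\|_{L^2(A)}^2\le C\Delta\sum_{j=p+r}^{p+m-r}\|x_j\|^2,\qquad
\|\Pi_Ac-\kappa\|_{L^2(A)}\le C|A|^s\|D^s\kappa\|_{L^2(A)}.
\]
\end{lemma}

\begin{proof}
We argue entrywise. For a function $u$ on $A$, put $Q(u)=\Delta\sum_{j=p+r}^{p+m-r}|(\psi*u)(j\Delta)|^2$. By \eqref{eq:psi} and the Cauchy--Schwarz inequality, $Q(u)\le2r\|u\|^2_{L^2(A)}$.

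For polynomials $\pi$ of degree less than $s$, we also have $\|\pi\|_{L^2(A)}^2\le CQ(\pi)$. To see this, rescale $A$ to $[0,1]$. In the monomial basis, convolution with $\psi$ is triangular with bounded entries and diagonal $\int\psi$, so its inverse is uniformly bounded. The quadratic forms $m^{-1}\sum_{j=r}^{m-r}\pi(j/m)^2$ are positive definite for each $m\ge m_0$, and they converge to $\int_0^1\pi^2$. Hence they are uniformly positive definite.

Least squares is an orthogonal projection, so the first bound follows. For the lags in question, $c_j=(\psi*\kappa)(j\Delta)$. Since the fit reproduces polynomials, $\|\Pi_Ac-\kappa\|_{L^2(A)}\le C\|\kappa-\pi\|_{L^2(A)}$ for every $\pi$ of degree less than $s$. Taking a Taylor polynomial of $\kappa$ gives the second bound.
\end{proof}

\begin{lemma}\label{lem:var}
Let $T\ge12$, $a,b\in V$ and $l\in\{1,2\}$. For every finitely supported real sequence $(x_j)_{j\ge r}$,
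\[
\Var\Big(\sum_{j\ge r}x_j(\wh c_j^{\,(l)})_{ab}\Big)\le\frac{C\|x\|_2^2}{T\Delta},\qquad\Var\big((\wh c_0^{\,(l)})_{ab}\big)\le\frac C{T\Delta^2}.
\]
\end{lemma}

\begin{proof}
Both statistics have the form $N^{-1}\sum_iz_iy_{i,b}$ with $z_i=\sum_jx_jy_{i+j,a}$, where $i$ runs over $N\asymp T/\Delta$ consecutive indices. In the second case, $x$ is the unit sequence at $j=0$. The variance consists of products of covariances and a fourth cumulant.

By \eqref{eq:cj} and \eqref{eq:psi}, $\sum_{j\in\Z}\|c_j\|\le C/\Delta$. By Young's inequality, the autocovariances of $z$ are bounded by $C\|x\|_2^2/\Delta$. Likewise, the cross-covariance sequence of $z$ and $y$ has $\ell^2$-norm at most $C\|x\|_2/\Delta$. So the products of covariances contribute at most $C\|x\|_2^2/(N\Delta^2)\le C\|x\|_2^2/(T\Delta)$.

We have $y_i=\int\phi(i\Delta-u)\,dL(u)$ with $\phi=\beta I+\beta*h$, and
\begin{equation}\label{eq:phi}
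\|\phi(t)\|\le C\Delta^{-1}\mathbf 1_{[0,r\Delta]}(t)+Ce^{-\delta t}\mathbf 1_{\{t\ge0\}}.
\end{equation}
The joint cumulant of four integrals $\int f_j\,dL$ is $\iint\prod_j(f_j(u)z)\,\nu_L(dz)\,du$. Here the L\'evy measure satisfies $\int\|z\|^4\nu_L(dz)\le C$. The cumulant therefore contributes at most
\[
C\sup_{t>0}\Big(\sum_j|x_j|\,\|\phi(t+j\Delta)\|\Big)^2\int v(u)^2du,\qquad v(u)=\frac1N\sum_i\|\phi(i\Delta-u)\|.
\]
By \eqref{eq:phi}, $v\le C/T$ and $\int v\le C$, so $\int v^2\le C/T$. If all lags satisfy $j\ge r$, the first term of \eqref{eq:phi} does not occur in the supremum. The supremum is then at most $C(\sum_j|x_j|e^{-\delta j\Delta})^2\le C\|x\|_2^2/\Delta$. For lag zero it is at most $C/\Delta^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:est}]
All $O_P$ terms below are uniform in $Y\in\cP$, $T$ and $\Delta$. The choice of $T_0$ and $\Delta_0$ makes $\tau$ as small as we wish. We will use that $\tau^s\le\rho_1$ and
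\begin{equation}\label{eq:tau}
T^{-1}\le\tau^{2s+1/2}.
\end{equation}

\noindent\textsl{Step 1: Bias.} For $i<J$, the cell $[t_i,t_{i+1}]$ has length between $m_0\tau e^{\delta t_i/s}$ and $(m_0+1)\tau e^{\delta t_i/s}\le m_0+1$. The integral of $\tau^{-1}e^{-\delta t/s}$ over each cell is thus at least $1/C$. Hence
\[
J\le C/\tau,\qquad t_J\le C\log(1/\tau),\qquad e^{-\delta t_J}<\tau^s.
\]
In particular, $t_J\le T/6$ for large $T$, so the estimator uses only available observations.

We regard $\vartheta=(\Sigma,\kappa)$ and $\wh\vartheta^{(l)}=(\wh\Sigma^{(l)},\wh\kappa^{(l)})$ as elements of the Hilbert space $M_k(\R)\times L^2((0,\infty);M_k(\R))$. The mean $\bar\vartheta=\E\wh\vartheta^{(l)}$ does not depend on $l$. By Lemma~\ref{lem:fit}, the bias of $\wh\kappa^{(l)}$ on a cell $A$ is at most $C\tau^s\|e^{\delta\,\cdot}D^s\kappa\|_{L^2(A)}$. The $L^1$- and $L^2$-norms of $\kappa$ on $(t_J,\infty)$ are at most $C\tau^s$. By \eqref{eq:cj}, \eqref{eq:psi} and Lemma~\ref{lem:fit} for the cell $[0,m_0\Delta]$, the bias of $\wh\Sigma^{(l)}$ is at most $C\Delta\|\psi\|_2\Delta^s\le C\Delta^{s+1/2}$. Altogether,
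\begin{equation}\label{eq:bias}
\|\bar\vartheta-\vartheta\|\le C\tau^s.
\end{equation}

\noindent\textsl{Step 2: Fluctuations.} Put $Z_l=\wh\vartheta^{(l)}-\bar\vartheta$. Different cells of the partition use disjoint sets of lags $j\ge r$. By Lemma~\ref{lem:fit} and duality, $\langle x,\wh\kappa^{(l)}\rangle$ is therefore a linear form in these $\wh c_j^{\,(l)}$ whose coefficients have $\ell^2$-norm at most $C\Delta^{1/2}\|x\|_2$. The entries of $\wh\Sigma^{(l)}$ are linear forms in $\wh c_0^{\,(l)}$ and $\wh c_j^{\,(l)}$, $r\le j\le m_0-r$, with coefficients $O(\Delta)$. Lemma~\ref{lem:var} thus gives
\begin{equation}\label{eq:op}
\E\langle x,Z_l\rangle^2\le C\|x\|^2/T\qquad\text{for all }x.
\end{equation}
Together with Step 1, this proves the claim on $\wh\Sigma^{(1)}$.

The variables $Z_l$ take values in a fixed subspace of dimension at most $C/\tau$. By \eqref{eq:op} and \eqref{eq:tau},
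\begin{equation}\label{eq:trace}
\E\|Z_l\|^2\le C/(T\tau)\le C\tau^{2s-1/2}.
\end{equation}

The variable $Z_1$ depends only on the increments of $L$ up to time $T/2$. In $\wh\vartheta^{(2)}$, replace each $y_i$ by $\int_{T/2}^\infty\phi(i\Delta-u)\,dL(u)$ and subtract $\bar\vartheta$. The result $Z_2'$ is independent of $Z_1$. By \eqref{eq:phi}, each $y_i$ has $L^4$-norm at most $C/\Delta\le CT$, and it changes by at most $Ce^{-\delta T/6}$ in this norm. Lemma~\ref{lem:fit} then gives
\[
\E\|Z_2-Z_2'\|^2\le CT^3e^{-\delta T/3}\le CT^{-2}.
\]
Let $\Lambda$ be a deterministic linear map into a Hilbert space with $\|\Lambda\|\le C$. Conditioning on $Z_2'$ and using \eqref{eq:op} and \eqref{eq:trace}, we get $\E\langle\Lambda Z_1,\Lambda Z_2'\rangle^2\le C/(T^2\tau)$. Therefore
\begin{equation}\label{eq:cross}
\langle\Lambda Z_1,\Lambda Z_2\rangle=O_P(T^{-1}\tau^{-1/2})=O_P(\tau^{2s}).
\end{equation}

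\noindent\textsl{Step 3: Linearisation.} Write $\cT$ and $\wh\cT_l$ for the true and the estimated operators in \eqref{eq:WH}. Since $G^{-1}\Sigma G^{-*}\ge C^{-1}I$ on the imaginary axis, Plancherel's theorem shows that $\cT$ is invertible with $\|\cT^{-1}\|\le C$. Young's inequality and the Cauchy--Schwarz inequality on $[0,t_J]$ give
\begin{align*}
\|\wh\cT_l-\cT\|&\le\|\wh\Sigma^{(l)}-\Sigma\|+2\|\wh\kappa^{(l)}-\kappa\|_1\\
&\le C(1+t_J)^{1/2}\|\wh\vartheta^{(l)}-\vartheta\|+C\tau^s=O_P\big(\tau^{s-1/4}\log^{1/2}(1/\tau)\big).
\end{align*}
So $\wh\cT_l$ is invertible with $\|\wh\cT_l^{-1}\|\le C$, with probability tending to one as $\tau\to0$. On this event,
\[
\wh g^{(l)}-g=-\wh\cT_l^{-1}\big(\wh\kappa^{(l)}-\kappa+(\wh\cT_l-\cT)g\big).
\]
The expression in brackets is linear in $\wh\vartheta^{(l)}-\vartheta$. Its norm is at most $C\|\wh\vartheta^{(l)}-\vartheta\|=O_P(\tau^{s-1/4})$, because $\|g\|_1+\|g\|_2\le C$. Replacing $\wh\cT_l^{-1}$ by $\cT^{-1}$ and taking the $(b,a)$ entry, we obtain a deterministic linear map $\Lambda$ with $\|\Lambda\|\le C$ such that
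\[
\wh g^{(l)}_{ba}=x+\Lambda Z_l+\xi_l,\qquad x=g_{ba}+\Lambda(\bar\vartheta-\vartheta).
\]
Since $s\ge1$, the remainder satisfies
\[
\|\xi_l\|_2=O_P\big(\tau^{2s-1/2}\log^{1/2}(1/\tau)\big)=O_P(\tau^{s+1/4}).
\]

\noindent\textsl{Step 4: The inner product.} By \eqref{eq:op} and \eqref{eq:tau}, $\langle x,\Lambda Z_l+\xi_l\rangle=O_P(\|x\|_2\tau^s)$. By \eqref{eq:trace} and \eqref{eq:cross}, $\langle\Lambda Z_1+\xi_1,\Lambda Z_2+\xi_2\rangle=O_P(\tau^{2s})$. With $\gamma=\|g_{ba}\|_2$ and \eqref{eq:bias}, this yields
\[
\wh\gamma_{ba}^2=\gamma^2+O_P(\gamma\tau^s+\tau^{2s}).
\]
If $\gamma\ge\tau^s$, we use $|\wh\gamma_{ba}-\gamma|\le|\wh\gamma_{ba}^2-\gamma^2|/\gamma$. If $\gamma<\tau^s$, then $\wh\gamma_{ba}=O_P(\tau^s)$. In both cases $\wh\gamma_{ba}-\gamma=O_P(\tau^s)$. A union bound over the pairs $(a,b)$ completes the proof.
\end{proof}

\subsection{Proofs of Section~\ref{sec:rates}: lower bound}

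Let $W$ be a standard Brownian motion, and let $Y^0\in\cP$ be the process with $g=h=0$ and $L=W$. Its graph is empty. The first lemma allows us to prescribe covariances near those of $Y^0$.

\begin{lemma}\label{lem:factor}
There is an $\eps_0>0$ with the following property. If $\Sigma$ is symmetric and $\|\Sigma-I\|+\|\kappa\|_{(s)}\le\eps_0$, then $(\Sigma,\kappa)$ belongs to a Gaussian process in $\cP$. For this process, $\|g\|_{(s)}+\|h\|_{(s)}\le C\|\kappa\|_{(s)}$ and $\|g+\kappa\|_2\le\|\kappa\|_2/2$.
\end{lemma}

\begin{proof}
The bilinear map $(x,y)\mapsto\int_0^\infty x(\cdot+u)\Sigma y(u)^\top du$ is bounded for $\|\cdot\|_{(s)}$. By Banach's fixed point theorem, \eqref{eq:kappa} has a solution with $\|h\|_{(s)}\le C\|\kappa\|_{(s)}$. Convolution on $(0,\infty)$ is bounded for this norm too, because
\[
D^j(x*y)=(D^jx)*y+\sum_{i<j}D^ix(0)\,D^{j-1-i}y.
\]
Hence $g=\sum_{n\ge1}(-h)^{*n}$ converges, satisfies \eqref{eq:G} and has the stated bound. The last claim follows from \eqref{eq:WH}, since $\cT_{\Sigma,\kappa}$ is within $C\eps_0$ of the identity.
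\end{proof}

The second lemma removes the remote past.

\begin{lemma}\label{lem:past}
Let $S\subseteq V$ and $dU=dW+dN$, where $N_v=0$ for $v\notin S$. Suppose that $(N,W_{V\setminus S})$ is independent of $W_S$ and that $\E\|\int x\,dN\|^2\le C\|x\|_2^2$ for all $x$. Then deleting the increments of $N$ before time $-T$ changes the law of $(Y(t))_{0\le t\le T}$ by at most $Ce^{-T/2}$ in total variation.
\end{lemma}

\begin{proof}
The path is a function of the increments of $U$ on $[0,T]$ and of the vectors $D^jY(0)=\int D^j\eta(-u)\,dU(u)$, $j<r$. Condition on $N$, on $W_{V\setminus S}$ and on the increments of $W_S$ after time zero. Only $(D^jY_S(0))_{j<r}$ remains random. It is Gaussian with a fixed covariance matrix, which is nonsingular because $\eta,\dots,D^{r-1}\eta$ are linearly independent. The deletion shifts its mean by a vector of expected length at most $Ce^{-T/2}$.
\end{proof}

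\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We treat the two terms of each rate separately. For each term we find a process without the edge and a finite mixture of processes whose edge has strength of that order, such that the two laws of the observations are within $\alpha/2$ in total variation. Below, $c_0>0$ is a sufficiently small constant, and $\chi_0\in C_c^\infty(0,1)$ is fixed with $\|\chi_0\|_2=1$. Edge strengths are read off from Proposition~\ref{prop:edges}.

\medskip\noindent\textsl{Step 1: The aliasing terms.}
Let $\chi$ be continuous with compact support in $[0,\infty)$. Suppose that $\chi$ vanishes on $\Delta\Z$ and that $(1-D^2)^r\chi=\eps\delta_0+x$ in the sense of distributions, where $|\eps|+\|x\|_{(s)}$ is small. Apply Lemma~\ref{lem:factor} to
\[
\Sigma=I+\eps(e_ae_b^\top+e_be_a^\top),\qquad\kappa(t)=x(t)e_be_a^\top,\quad t>0.
\]
By \eqref{eq:f}, the autocovariance function of the resulting process differs from that of $Y^0$ by $\chi(t)e_be_a^\top+\chi(-t)e_ae_b^\top$. This difference vanishes on $\Delta\Z$, so the two sampled sequences have the same law.

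For the directed edge, take
\[
\chi(t)=c_0\Delta^{s+2r}\sum_{0\le i<1/\Delta}\chi_0(t/\Delta-i).
\]
Then $\eps=0$ and $\|x\|_{(s)}\le Cc_0$. By Plancherel's theorem, $\|x\|_2\ge\|D^{2r}\chi\|_2\ge c_0\Delta^s/C$. Lemma~\ref{lem:factor} gives $\|g_{ba}\|_2\ge\|x\|_2/2$.

For the undirected edge, fix a function $\chi_1$ that is smooth on $(0,\infty)$, equals $t^{2r-1}$ on $[0,1/2]$ and vanishes outside $(0,1)$. Take $\chi(t)=c_0\Delta^{s+2r-1/2}\chi_1(t/\Delta)$. Then $|\Sigma_{ab}|=|\eps|=(2r-1)!\,c_0\Delta^{s+1/2}$. The function $x$ is supported on $[0,\Delta]$, and its derivatives up to order $s$ are bounded by $Cc_0\Delta^{-1/2}$. Hence $\|x\|_{(s)}\le Cc_0$.

\medskip\noindent\textsl{Step 2: The term $T^{-2s/(4s+1)}$.}
Let $J=\lceil T^{2/(4s+1)}\rceil$ and $\gamma=c_0J^{-s}$. For $\sigma\in\{-1,1\}^J$, put
\[
x_\sigma(t)=\gamma\sum_{i=1}^J\sigma_i\chi_0(Jt-i+1).
\]
Then $\|x_\sigma\|_1\le\|x_\sigma\|_2=\gamma$ and $\|x_\sigma\|_{(s)}\le Cc_0$. The process with $L=W$ and $h=-g=x_\sigma e_be_a^\top$ lies in $\cP$. It satisfies $U_v=W_v$ for $v\ne b$ and
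\[
dU_b=dW_b+m_\sigma\,dt,\qquad m_\sigma(t)=\int x_\sigma(t-u)\,dW_a(u).
\]
By Lemma~\ref{lem:past}, we may delete this drift before time $-T$. Applying the Cameron--Martin theorem conditionally on $W_a$, we find that the increments of $U$ up to time $T$ then have a density $p_\sigma$ with respect to their law under $Y^0$, and that
\[
\E_0[p_\sigma p_{\sigma'}]=\E\exp\int_{-T}^Tm_\sigma m_{\sigma'}\,dt.
\]

Let $H_\sigma:L^2(\R)\to L^2[-T,T]$ be convolution with $x_\sigma$. Its operator norm is at most $\gamma$, and its squared Hilbert--Schmidt norm is $2T\gamma^2$. The integral in the exponent is distributed as $\sum_i\lambda_i\xi_i^2$. Here the $\xi_i$ are independent standard normal variables, and the $\lambda_i$ are the eigenvalues of the symmetric part of $H_\sigma^*H_{\sigma'}$. We have
\[
|\lambda_i|\le\gamma^2\le\frac14,\qquad\sum_i\lambda_i^2\le2T\gamma^4,\qquad\sum_i\lambda_i=2T\langle x_\sigma,x_{\sigma'}\rangle=\frac{2T\gamma^2}J\sum_i\sigma_i\sigma_i'.
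\]
For $|\lambda|\le1/4$ we have $(1-2\lambda)^{-1/2}\le e^{\lambda+2\lambda^2}$. The uniform mixture $\bar p$ of the $p_\sigma$ therefore satisfies
\[
\E_0\bar p^{\,2}\le e^{4T\gamma^4}\cosh(2T\gamma^2/J)^J\le\exp\big(4T\gamma^4+2T^2\gamma^4/J\big)\le e^{6c_0^4}.
\]
So the total variation distance is at most $\alpha/2$ for small $c_0$ and large $T$.

\medskip\noindent\textsl{Step 3: The term $T^{-1/2}$.}
Let $g=h=0$ and $L=W+N$, where $N$ is an independent compound Poisson process. Its L\'evy measure puts mass $(1+\eps)/4$ on each of $\pm(e_a+e_b)$ and mass $(1-\eps)/4$ on each of $\pm(e_a-e_b)$. Then $\Sigma\ge I$, $\Sigma_{ab}=\eps$ and $\max_v\E L_v(1)^4=13$, so the process lies in $\cP$. We compare $\eps=c_0T^{-1/2}$ with $\eps=0$. The $\chi^2$-divergence between the laws of the jumps on $[-T,T]$ is $e^{2T\eps^2}-1=e^{2c_0^2}-1$. Together with Lemma~\ref{lem:past}, this gives the required bound.

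\medskip\noindent\textsl{Step 4: Restriction to ISS processes.}
All null processes and the alternative in Step 3 are ISS processes. The other alternatives are Gaussian with small $\|h\|_{(s)}$. The functions $t^je^{-2\delta t}$ span a dense subspace for $\|\cdot\|_{(s)}$. Indeed, $(D-\delta)^s$ is an isomorphism from the Sobolev space $H^s(0,\infty)$ onto $L^2(0,\infty)$. It maps the span of the $t^je^{-\delta t}$ onto itself, and this span is dense in $L^2(0,\infty)$.

We may thus approximate each $h$ by kernels with rational Laplace transforms. By the series in the proof of Lemma~\ref{lem:factor}, the corresponding kernels $g$ converge as well. So the approximating processes lie in $\cP$, and their edge strengths converge. For fixed $T$ and $\Delta$, the observations form a nondegenerate Gaussian vector whose law is continuous in $h$ in total variation. Hence the approximation can be made to cost at most another $\alpha/2$.
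\end{proof}

\section{Conclusion}

We have determined what equidistant samples reveal about the local orthogonality graph. Without a restriction on the model, their autocovariances impose only a convex constraint, and every rooted graph satisfies it. Any statement on the direction of continuous-time Granger causality that is based on these autocovariances therefore rests on additional assumptions. Smoothness of the kernels is such an assumption. Under it, directed and undirected edges can be detected down to the strengths $T^{-2s/(4s+1)}+\Delta^s$ and $T^{-1/2}+\Delta^{s+1/2}$, and no further. These rates are for a fixed number of components with a known common order $r$, and for known $s$ and $\delta$. We have not treated growing dimension, adaptation to these parameters, or the rates for Granger causality over a positive horizon.

\end{document}
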